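\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Li}{Li}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathfrak{Q}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dnu}{\,\mathrm{d}\nu(\lambda)}
\numberwithin{equation}{section}

\begin{document}

\title[Approximations to continuous odd functions]{Extremal entire approximations for a class of continuous odd functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every exponential type, the entire majorants and minorants of least $L^1(\R)$-error for a class of continuous odd functions built from conjugate Poisson kernels with a log-concave density. The class contains the functions attached to the even-order antiderivatives $S_n(t)$ of the argument of the Riemann zeta function, for which this problem was left open by Carneiro and Chirre and by Carneiro, Chirre and Milinovich. As a consequence, under the Riemann hypothesis, we lower the constant in Littlewood's bound for $S_n(t)$ for every even $n\ge 2$.
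\end{abstract}

\maketitle

\section{Introduction}

Given $f:\R\to\R$ and $\tau>0$, the Beurling--Selberg problem asks for the entire functions of exponential type $\tau$ that lie above (or below) $f$ on the real line and are closest to $f$ in $L^1(\R)$. Here $M$ has exponential type $\tau$ if $M(z)=O_\epsilon\big(e^{(\tau+\epsilon)|z|}\big)$ for each $\epsilon>0$. In this paper we study the case where $f$ is odd and continuous.

\smallskip

The subject starts with Beurling's majorant of $\sgn(x)$ and Selberg's majorants of intervals; see Vaaler's survey \cite{V}. Graham and Vaaler \cite{GV} showed that one can solve the problem for a base function depending on a parameter $\lambda$ and then integrate in $\lambda$. For even functions this method was developed in \cite{CV, CLV}. For truncated and odd functions it was developed by Carneiro and Littmann, with a Gaussian base function in \cite{CL1} and a shifted exponential in \cite{CL2}, and by Carneiro and Gon\c{c}alves \cite{CG}. The odd functions whose one-sided approximations are found in these works are discontinuous at the origin, and the discontinuity places an interpolation node there for every $\lambda$.

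\smallskip

For a continuous odd function nothing fixes the nodes in advance. Some particular cases are known. Littmann \cite{Li} treated truncated and signed powers with integer exponent, where the nodes are located by zeros of Bernoulli polynomials. On the circle, Doronin and Ligun \cite{DL} treated classes defined by fractional derivatives, and Babenko and Naum \cite{BN} treated combinations of a Poisson kernel and its conjugate. A more general theory is called for by the Riemann zeta function. Under the Riemann hypothesis (RH), the $n$-th antiderivative of $\frac1\pi\arg\zeta(\alpha+it)$ is essentially a sum over the zeros of translates of a single function. For even $n$ this function is
\begin{equation}\label{def-f}
f_{n,\alpha}(x)=\int_\alpha^{3/2}(\sigma-\alpha)^n\left(\frac{x}{(\sigma-\frac12)^2+x^2}-\frac{x}{1+x^2}\right)\dd\sigma .
\end{equation}
The function $f_{0,1/2}$ has a jump and was handled by Carneiro, Chandee and Milinovich \cite{CCM}. All the others are odd and continuous. Their extremal problem is recorded as unsolved by Carneiro and Chirre \cite[\S1.3]{CC} for $\alpha=\frac12$, and by Carneiro, Chirre and Milinovich \cite[\S1.4]{CChM} in general. Those papers reach even $n$ by interpolating between $n-1$ and $n+1$, at the cost of a factor close to $\sqrt2$.

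\smallskip

We solve this problem for all even $n$, all $\alpha$ and all exponential types, as part of a general class. The plan comes from \cite{CL2}: one integrates explicit interpolants of a shifted base function, and uses convexity to show that a difference of interpolants can still be one-sided. Our base function is the conjugate Poisson kernel. The new difficulty is that its optimal nodes move with $\lambda$. We impose the same nodes for all $\lambda$, so that only one of the interpolants being integrated is a majorant, and prove that their integral is a majorant nonetheless. On the negative half-line this follows from a moment inequality. On the positive half-line it follows from the argument principle, because a log-concave function meets a strictly log-convex one at most twice.

\section{Results}

\subsection{The base case} For $\lambda>0$ and $\theta\in\R$ put
\begin{equation*}
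Q_\lambda(z)=\frac{z}{\lambda^2+z^2},\qquad P_\theta(\lambda)=\frac{\sin\theta}{2(\cosh\lambda-\cos\theta)}=\sum_{j=1}^\infty e^{-j\lambda}\sin j\theta,
\end{equation*}
and
\begin{equation*}
k_\theta(\lambda)=\frac{1}{2\cosh(\lambda-i\theta)-2}=\sum_{j=1}^\infty j\,e^{-j\lambda+ij\theta}.
\end{equation*}
The real and imaginary parts of $k_\theta$ are
\begin{equation}\label{def-AB}
A_\theta(\lambda)=\frac{\cos\theta\cosh\lambda-1}{2(\cosh\lambda-\cos\theta)^2},\qquad B_\theta(\lambda)=\frac{\sin\theta\sinh\lambda}{2(\cosh\lambda-\cos\theta)^2},
\end{equation}
and $A_\theta=\partial P_\theta/\partial\theta$. For $0<\theta<\pi$ we define
\begin{equation}\label{def-M}
M_{\lambda,\theta}(z)=Q_\lambda(z)+4\sin^2\Big(\frac{z-\theta}{2}\Big)\,\frac{zA_\theta(\lambda)+\lambda B_\theta(\lambda)}{\lambda^2+z^2}.
\end{equation}
By Lemma \ref{lem-rep} below, this is an entire function of exponential type $1$. It interpolates $Q_\lambda$ and $Q_\lambda'$ on $\theta+2\pi\Z$. Our first statement is the analogue on the line of the conjugate case of \cite{BN}.

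\begin{theorem}[Conjugate Poisson kernel]\label{thm-base}
Let $\lambda,\tau>0$ and $0<\theta<\pi$. We have $\tau M_{\tau\lambda,\theta}(\tau x)\ge Q_\lambda(x)$ on $\R$ exactly when $\cos\theta\cosh\tau\lambda=1$. For this $\theta$, every entire function $M$ of exponential type $\tau$ with $M\ge Q_\lambda$ on $\R$ satisfies
\begin{equation*}
\int_{-\infty}^\infty\{M(x)-Q_\lambda(x)\}\dd x\ge\frac{\pi}{\sinh\tau\lambda},
\end{equation*}
and $M(z)=\tau M_{\tau\lambda,\theta}(\tau z)$ is the only case of equality.
\end{theorem}

\subsection{General measures} We call a signed measure
\begin{equation*}
\mathrm{d}\nu(\lambda)=\rho(\lambda)\dd\lambda-\kappa\dd\delta_b(\lambda)
\end{equation*}
on $(0,\infty)$ \emph{admissible} if the following conditions hold. Here $\delta_b$ is the unit mass at a point $b>0$.
\begin{itemize}
\item[(H1)] The density $\rho\ge0$ is log-concave and not almost everywhere zero, $\rho(0^+)=0$, and $\rho(\lambda)=O(\lambda^{2N})$ as $\lambda\to\infty$ for some integer $N\ge0$.
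\item[(H2)] Either $\kappa=0$, or $\rho$ vanishes on $(b,\infty)$ and $0<\kappa\le\int_0^b\rho(\lambda)\dd\lambda$.
\end{itemize}
Log-concave means that $\{\rho>0\}$ is an interval on which $\log\rho$ is concave.

To accommodate growing densities we shift the base function. Let $T_\lambda=0$ if $\lambda\le1$, and $T_\lambda(z)=\sum_{0\le j<N}(-1)^jz^{2j+1}\lambda^{-2j-2}$ if $\lambda>1$. We consider the odd function
\begin{equation*}
\QQ_\nu(x)=\int_0^\infty\{Q_\lambda(x)-T_\lambda(x)\}\dnu .
\end{equation*}
It is smooth for $x\neq0$, and it is continuous at $0$ because $\rho(0^+)=0$. Another choice of $N$ changes $\QQ_\nu$ by a polynomial, which has no effect on the problem. For $\tau>0$ and $0<\theta<\pi$ we also define
\begin{align}
\MM_\nu(\tau,\theta;z)&=\int_0^\infty\{\tau M_{\tau\lambda,\theta}(\tau z)-T_\lambda(z)\}\dnu,\label{def-MM}\\
\PP_\nu(\tau;\theta)&=\int_0^\infty P_\theta(\tau\lambda)\dnu.\label{def-PP}
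\end{align}

\begin{theorem}[Optimal one-sided approximations]\label{thm-main}
Let $\nu$ be admissible and $\tau>0$. The function $\PP_\nu(\tau;\cdot)$ attains its maximum over $(0,\pi)$ at a single point $\theta$, and $\theta<\pi/2$. For this $\theta$, the function $\MM(z)=\MM_\nu(\tau,\theta;z)$ is entire of exponential type $\tau$.

\smallskip

\noindent{\rm (i) (Majorant)} We have $\MM\ge\QQ_\nu$ on $\R$. Every entire function $M$ of exponential type $\tau$ with $M\ge\QQ_\nu$ on $\R$ satisfies
\begin{equation*}
\int_{-\infty}^\infty\{M(x)-\QQ_\nu(x)\}\dd x\ge2\pi\,\PP_\nu(\tau;\theta),
\end{equation*}
and equality holds precisely for $M=\MM$.

\smallskip

\noindent{\rm (ii) (Minorant)} We have $-\MM(-x)\le\QQ_\nu(x)$ on $\R$. Every entire function $L$ of exponential type $\tau$ with $L\le\QQ_\nu$ on $\R$ satisfies
\begin{equation*}
\int_{-\infty}^\infty\{\QQ_\nu(x)-L(x)\}\dd x\ge2\pi\,\PP_\nu(\tau;\theta),
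\end{equation*}
and equality holds precisely for $L(z)=-\MM(-z)$.
\end{theorem}

\noindent{\it Remark 1.} In contrast with \cite{CL2}, some condition on the shape of $\nu$ is needed. We show in \S\ref{sec-counter} that the conclusion fails for a positive measure with two atoms.

\subsection{Examples} Let $n\ge0$ be even, $\frac12\le\alpha\le1$ and $\beta=\alpha-\frac12$. The function \eqref{def-f} is $\QQ_\nu$ for
\begin{equation}\label{nu-zeta}
\rho(\lambda)=(\lambda-\beta)^n\,\chi_{(\beta,1)}(\lambda),\qquad b=1,\qquad\kappa=\int_0^1\rho(\lambda)\dd\lambda .
\end{equation}
This measure is admissible unless $(n,\alpha)=(0,\frac12)$, the case settled in \cite{CCM}. Theorem \ref{thm-main} therefore solves the problem of \cite{CC, CChM}.

\begin{corollary}\label{cor-f}
Let $n\ge0$ be even and $\frac12\le\alpha\le1$, with $(n,\alpha)\ne(0,\frac12)$. For every $\tau>0$ the function $f_{n,\alpha}$ has a unique extremal majorant and a unique extremal minorant of exponential type $\tau$. They are given by Theorem \ref{thm-main} with the measure \eqref{nu-zeta}, and each has $L^1(\R)$-error
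\begin{equation*}
2\pi\max_{0<\theta<\pi}\int_\beta^1(\lambda-\beta)^n\{P_\theta(\tau\lambda)-P_\theta(\tau)\}\dd\lambda .
\end{equation*}
\end{corollary}

For the next examples we write
\begin{equation*}
G_p(r)=\max_{\theta\in\R}\sum_{j=1}^\infty\frac{r^j\sin j\theta}{j^{p+1}},
\end{equation*}
so that $G_0(r)=\arcsin r$ for $0<r<1$. The density $\rho=\chi_{(\beta,\infty)}$, with $\beta>0$ and $N=\kappa=0$, gives $\QQ_\nu(x)=\arctan(x/\beta)$. Here $\cos\theta=e^{-\tau\beta}$, and the minimal error is $2\pi\tau^{-1}\arcsin(e^{-\tau\beta})$. The density $\rho(\lambda)=\lambda^p$, with $p>0$, gives up to a polynomial
\begin{equation*}
\QQ_\nu(x)=\begin{cases}\frac{\pi}{2}\sec\big(\frac{\pi p}{2}\big)\sgn(x)\,|x|^p&\text{if $p$ is not an odd integer},\\[1ex](-1)^{(p+1)/2}\,x^p\log|x|&\text{if $p$ is an odd integer}.\end{cases}
\end{equation*}
The minimal error is $2\pi\,\Gamma(p+1)\,G_p(1)\,\tau^{-p-1}$. For even integers $p$ this recovers a result of \cite{Li}.

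\subsection{The argument of the zeta function} Let $S_{0,\alpha}(t)=\frac1\pi\arg\zeta(\alpha+it)$ and let $S_{n,\alpha}$ be its $n$-th antiderivative, normalized as in \cite{CChM}. Under RH this normalization amounts to
\begin{equation*}
S_{n,\alpha}(t)=-\frac1\pi\,\Im\left\{\frac{i^n}{n!}\int_\alpha^\infty(\sigma-\alpha)^n\,\frac{\zeta'}{\zeta}(\sigma+it)\dd\sigma\right\};
\end{equation*}
see \cite[Lemma 6]{CChM}. We write $S_n=S_{n,1/2}$ and $\Li_s(r)=\sum_{j\ge1}r^jj^{-s}$. Littlewood \cite{Lw} proved under RH that $S_n(t)\ll_n\log t/(\log\log t)^{n+1}$.

\begin{theorem}\label{thm-zeta}
Assume RH. Fix an even integer $n\ge0$ and $\frac12<\alpha_0<1$. Let $\frac12\le\alpha\le\alpha_0$, with $\alpha>\frac12$ if $n=0$, and put $r=(\log t)^{1-2\alpha}$. For large $t$, uniformly in $\alpha$,
\begin{equation*}
|S_{n,\alpha}(t)|\le\frac{1}{2^{n+1}\pi}\left\{G_n(r)+\frac{(2\alpha-1)\,r}{\alpha(1-\alpha)}+O\left(\frac{\Li_{n+1}(r)}{\log\log t}\right)\right\}\frac{\log t}{(\log\log t)^{n+1}}.
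\end{equation*}
\end{theorem}

On the critical line $r=1$, and the Fourier series of the Bernoulli polynomial $\mathcal B_{n+1}$ gives the following.

\begin{corollary}\label{cor-S}
Assume RH and let $n\ge2$ be even. For large $t$,
\begin{equation*}
|S_n(t)|\le\left(C_n+O\Big(\frac{1}{\log\log t}\Big)\right)\frac{\log t}{(\log\log t)^{n+1}},
\end{equation*}
where
\begin{equation*}
C_n=\frac{G_n(1)}{2^{n+1}\pi}=\frac{\pi^n}{2\,(n+1)!}\max_{0\le x\le1}|\mathcal B_{n+1}(x)|.
\end{equation*}
\end{corollary}

The previous constant, from \cite[Theorem 1]{CC}, is
\begin{equation*}
C_n^*=\frac{\sqrt2}{2^{n+1}\pi}\left(\frac{(1-2^{-n-2})(1-2^{1-n})\,\zeta(n)\,\zeta(n+2)}{1-2^{-n}}\right)^{1/2}.
\end{equation*}
The quantity in parentheses exceeds $1$, while $G_n(1)\le\zeta(3)<\sqrt2$. Hence $C_n<C_n^*$ for every even $n\ge2$. We have $C_2=\pi^2/(144\sqrt3)=\frac23C_2^*$, and $C_n/C_n^*\to1/\sqrt2$. The first values are
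\begin{equation*}
\begin{array}{c|cccc}
n&2&4&6&8\\\hline
C_n^*&0.05935\ldots&0.01414\ldots&0.00351\ldots&0.00087\ldots\\
C_n&0.03957\ldots&0.00992\ldots&0.00248\ldots&0.00062\ldots
\end{array}
\end{equation*}

\noindent{\it Remark 2.} For fixed $\alpha>\frac12$ we have $G_n(r)\sim r$, so Theorem \ref{thm-zeta} removes the factor $\sqrt2$ that separates even from odd $n$ in \cite[Corollary 5]{CChM}. Bernoulli polynomials also govern the function field analogue of Corollary \ref{cor-S} in \cite{CDDIR}. There the kernels are the periodic Bernoulli functions, whose extremal approximations were already known.

\section{Proof of Theorem \ref{thm-base}}

\subsection{Preliminaries} Fix $0<\theta<\pi$. We drop the subscript from $k_\theta$, $A_\theta$ and $B_\theta$, and write
\begin{equation*}
s(z)=4\sin^2\Big(\frac{z-\theta}{2}\Big)=2-2\cos(z-\theta).
\end{equation*}
Note that
\begin{equation}\label{k-bound}
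|k(\lambda)|=\frac{1}{2(\cosh\lambda-\cos\theta)}\ll_\theta e^{-\lambda},
\end{equation}
and that for real $x$
\begin{equation}\label{im-form}
Q_\lambda(x)=\Im\,\frac{1}{\lambda-ix},\qquad M_{\lambda,\theta}(x)=\Im\,\frac{1+s(x)k(\lambda)}{\lambda-ix}.
\end{equation}

\begin{lemma}[Integral representation]\label{lem-rep}
With $v=1-u$ we have
\begin{equation}\label{rep}
M_{\lambda,\theta}(z)=2\int_0^1\big\{A(\lambda)\cosh(v\lambda)\sin(uz-\theta)+B(\lambda)\sinh(v\lambda)\cos(uz-\theta)\big\}\dd u .
\end{equation}
In particular $M_{\lambda,\theta}$ is entire, and $M_{\lambda,\theta}(z)\ll_\theta e^{|z|}$ uniformly in $\lambda$.
\end{lemma}

\begin{proof}
For real $x$,
\begin{align*}
\frac{1+s(x)k(\lambda)}{\lambda-ix}&=2k(\lambda)\,\frac{\cosh(\lambda-i\theta)-\cosh(ix-i\theta)}{\lambda-ix}\\
&=2k(\lambda)\int_0^1\sinh\big(v\lambda+i(ux-\theta)\big)\dd u .
\end{align*}
Imaginary parts give \eqref{rep} on $\R$, and hence on $\C$. The bound follows from \eqref{k-bound}.
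\end{proof}

\begin{lemma}[Periodization]\label{lem-per}
For real $x\notin2\pi\Z$,
\begin{equation}\label{per}
\lim_{J\to\infty}\sum_{|j|\le J}(M_{\lambda,\theta}-Q_\lambda)(x+2\pi j)=P_\theta(\lambda)-P_x(\lambda)+A(\lambda)\sin(x-\theta).
\end{equation}
The partial sums are $O_{x,\theta}(e^{-\lambda})$, uniformly in $J$ and $\lambda$.
\end{lemma}

\begin{proof}
Put $q=e^{-\lambda+i\theta}$ and $\eta=e^{i(x-\theta)}$, so that $k=q/(1-q)^2$ and $s(x)=2-\eta-\eta^{-1}$. In the sum $\sum_{|j|\le J}(\lambda-ix-2\pi ij)^{-1}$, the terms $\pm j$ with $j\geq 1$ add up to $O_x\big((1+\lambda)/(\lambda^2+j^2)\big)$. The sum is therefore bounded uniformly in $J$ and $\lambda$, and it tends to
\begin{equation*}
\frac12\coth\Big(\frac{\lambda-ix}{2}\Big)=\frac{1+\eta q}{2(1-\eta q)}.
\end{equation*}
In view of \eqref{im-form}, formula \eqref{per} is the imaginary part of the identity
\begin{equation*}
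(2-\eta-\eta^{-1})\,k\,\frac{1+\eta q}{2(1-\eta q)}=\frac{q}{1-q}-\frac{\eta q}{1-\eta q}+\frac{\eta-\eta^{-1}}{2}\,k .\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm-base}} Since $Q_\lambda(x)=\tau Q_{\tau\lambda}(\tau x)$, we may take $\tau=1$.

\subsubsection{Inequalities} As $B(\lambda)>0$, the linear function $xA(\lambda)+\lambda B(\lambda)$ is nonnegative on $\R$ exactly when $A(\lambda)=0$, that is, when $\cos\theta\cosh\lambda=1$.

\subsubsection{Integral evaluation} For this $\theta$ we integrate \eqref{per} over $-\pi<x<\pi$. Since $P_x$ is odd in $x$, the integral of $M_{\lambda,\theta}-Q_\lambda$ over $\R$ is $2\pi P_\theta(\lambda)=\pi/\sinh\lambda$.

\subsubsection{Optimality and uniqueness}\label{sec-opt} We give the standard argument (see \cite{V}) in a form that will be used again. Let $f$ be differentiable at the points $x_j=\theta+2\pi j$, $j\in\Z$. Let $M_0$ be a majorant of type $1$ such that $M_0-f$ is integrable and vanishes at every $x_j$. If $M$ is another majorant of type $1$ with $M-f$ integrable, then $U=M-M_0$ is integrable and of type $1$. Its Fourier transform is continuous and vanishes at the nonzero frequencies of the lattice, and $U'$ is integrable by Bernstein's inequality. Poisson summation gives
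\begin{equation*}
\int_{-\infty}^\infty U(x)\dd x=2\pi\sum_{j\in\Z}\{M(x_j)-f(x_j)\}\ge0 .
\end{equation*}
In the case of equality both $M-f$ and $M_0-f$ attain the minimum value $0$ at each $x_j$, so $U(x_j)=U'(x_j)=0$. By the interpolation formula \cite[Theorem 9]{V}, an integrable function of type $1$ is determined by these values. Thus $U=0$. \qed

\section{Sign estimates via convexity and contour integration}\label{sec-sign}

In this section $\nu$ is a nonzero finite real measure on $(0,\infty)$ with bounded support, and $0<\theta<\pi/2$. We assume that
\begin{equation}\label{hyp}
W(\lambda):=\nu\big((0,\lambda]\big)\ge0\ \text{ for all }\lambda>0,\qquad\int_0^\infty A(\lambda)\dnu=0 .
\end{equation}
We set $C=\int_0^\infty\lambda B(\lambda)\dnu$ and, with $v=1-u$,
\begin{equation*}
\varphi(u)=\int_0^\infty\big\{B(\lambda)\cos\theta\,\sinh v\lambda-A(\lambda)\sin\theta\,\cosh v\lambda\big\}\dnu .
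\end{equation*}
By \eqref{rep}, the even part of $\int_0^\infty M_{\lambda,\theta}(z)\dnu$ is $2\int_0^1\varphi(u)\cos uz\dd u$.

\begin{lemma}\label{lem-mom}
Assume \eqref{hyp}. Then $\varphi(u)>0$ for $0<u<1$. Moreover $C>0$ and
\begin{equation}\label{second-mom}
\int_0^\infty\lambda^2A(\lambda)\dnu\ge-\tfrac92\,C\tan\theta .
\end{equation}
\end{lemma}

\begin{proof}
Put $c=\cos\theta$ and $\varepsilon=1-c$; both lie in $(0,1)$. We use the variable $y=\cosh\lambda-1$, and primes denote $\mathrm d/\mathrm dy$. If $H$ is smooth on $[0,\infty)$ and $H$, $yH'$ are $O(y^{3/2})$ at infinity, integration by parts gives
\begin{equation}\label{parts}
\langle H\rangle:=\int_0^\infty\frac{H(y)}{2(y+\varepsilon)^2}\dnu=\int_0^\infty\D H\dd\mu,
\end{equation}
where
\begin{equation*}
\D H=2H-(y+\varepsilon)H',\qquad\mathrm d\mu=\frac{W(\lambda)\dd y}{2(y+\varepsilon)^3}.
\end{equation*}
The measure $\mu$ is nonnegative, with total mass $0<\|\mu\|<\infty$. By \eqref{def-AB} and \eqref{hyp} we have $\langle cy-\varepsilon\rangle=0$. Since $\D(cy-\varepsilon)=cy-(2+c)\varepsilon$, this reads
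\begin{equation}\label{mean}
c\int_0^\infty y\dd\mu=(2+c)\,\varepsilon\,\|\mu\| .
\end{equation}

For $0<u<1$ let $g_u(y)=\cosh u\lambda-1$. Partial fractions and Euler's integral for $\pi/\sin\pi u$ give
\begin{equation*}
g_u'(y)=\frac{u\sinh u\lambda}{\sinh\lambda}=\frac{u\sin\pi u}{\pi}\int_0^\infty\frac{w^u\dd w}{(1+w)^2+2wy}.
\end{equation*}
Hence $g_u'$ is positive, decreasing and convex. Also $g_u(0)=0$, $g_u'(0)=u^2$ and $g_u''(0)=-u^2(1-u^2)/3$. Applied to $g_v$, these facts give $yg_v'\le g_v$ and
\begin{equation}\label{Dg}
\D g_v\ge-\varepsilon v^2 .
\end{equation}
Next let $h(y)=uy-g_u(y)$. Then $h(0)=0$ and $h'$ is concave, with $h'(0)=uv$ and $h''(0)\le\frac23uv$. The chord and the tangent of $h'$ give $2h\ge y(uv+h')$ and $h'\le uv(1+\frac23y)$. Therefore
\begin{equation}\label{Dh}
\D h\ge uvy-\varepsilon uv\big(1+\tfrac23y\big)\ge uv\big(\tfrac13y-\varepsilon\big).
\end{equation}

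From \eqref{def-AB} we get $\varphi(u)=\sin\theta\,\langle\cosh v\lambda-c\cosh u\lambda\rangle$. We may add $u(cy-\varepsilon)$ inside the bracket, which turns it into $\langle v\varepsilon+g_v+ch\rangle$. As $2-v-cu\ge1$, it follows from \eqref{parts}, \eqref{Dg} and \eqref{Dh} that
\begin{equation*}
\varphi(u)\ge v\sin\theta\int_0^\infty\big(\varepsilon+\tfrac13cuy\big)\dd\mu>0 .
\end{equation*}
By \eqref{hyp}, $\varphi(1-v)/v\to cC$ as $v\to0$. Using \eqref{mean} we obtain
\begin{equation}\label{C-lower}
cC\ge\tfrac13(5+c)\,\varepsilon\,\|\mu\|\sin\theta>0 .
\end{equation}

Finally, let $S(y)=\lambda^2$. Its derivative $S'=2\lambda/\sinh\lambda$ is positive and decreasing, so $0\le yS'\le S\le2y$. Thus
\begin{align*}
\D\big(S\cdot(cy-\varepsilon)\big)&=S\cdot\big(cy-(2+c)\varepsilon\big)-S'\cdot\big(cy^2-\varepsilon^2y-\varepsilon^2\big)\\
&\ge-(2+c)\,\varepsilon S\ge-2(2+c)\,\varepsilon y .
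\end{align*}
By \eqref{parts}, \eqref{mean} and \eqref{C-lower},
\begin{equation*}
-\int_0^\infty\lambda^2A(\lambda)\dnu\le\frac{2(2+c)^2\varepsilon^2\|\mu\|}{c}\le\frac{6(2+c)^2}{5+c}\,\frac{\varepsilon}{\sin\theta}\,C\le9\,C\tan\frac\theta2 .
\end{equation*}
This implies \eqref{second-mom}.
\end{proof}

We now study the function
\begin{equation}\label{def-I}
I(z)=\int_0^\infty\frac{zA(\lambda)+\lambda B(\lambda)}{\lambda^2+z^2}\dnu,
\end{equation}
which is analytic off the imaginary axis.

\begin{proposition}\label{prop-right}
Assume \eqref{hyp}. Suppose that $\mathrm d\nu=(\rho-\omega)\dd\lambda$, where $\rho$ and $\omega$ are nonnegative Lipschitz functions with disjoint compact supports in $(0,\infty)$, and $\rho$ is log-concave. Then $I$ has no zeros in $\Re(z)>0$, and $I(x)>0$ for $x>0$.
\end{proposition}

\begin{proof}
By \eqref{hyp} and Lemma \ref{lem-mom},
\begin{equation}\label{I-asym}
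I(z)=Cz^{-2}\big(1+O(|z|^{-1})\big)\quad\text{as }|z|\to\infty,\qquad C>0 .
\end{equation}
So it suffices to exclude zeros. For $\Re(z)>0$ put
\begin{equation*}
E(z)=s(z)I(z)=\int_0^\infty M_{\lambda,\theta}(z)\dnu-\frac12\int_{-\infty}^\infty\frac{(\rho-\omega)(|\lambda|)}{z-i\lambda}\dd\lambda .
\end{equation*}
The first term is entire and real on $\R$, so its odd part is purely imaginary on the imaginary axis. The second is a Cauchy integral with a Lipschitz density. It extends continuously to $\Re(z)\ge0$ by the Plemelj--Privalov theorem, and its real part is a Poisson integral. Thus $E$ is continuous on the closed half-plane, and for $\lambda\ge0$
\begin{equation}\label{boundary}
\Re E(i\lambda)=\Psi(\lambda)-\frac\pi2\rho(\lambda)+\frac\pi2\omega(\lambda),\qquad\Psi(\lambda)=\int_{-1}^1\varphi(|u|)\,e^{u\lambda}\dd u .
\end{equation}
By Lemma \ref{lem-mom} and the Cauchy--Schwarz inequality, $\Psi$ is positive and strictly log-convex. A zero of \eqref{boundary} must lie in the interval $\{\rho>0\}$. There $\omega=0$ and $\log\Psi-\log\rho$ is strictly convex. We conclude that
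\begin{equation}\label{twice}
E(0)>0,\quad\text{and $\Re E(i\lambda)=0$ for at most two values of $\lambda>0$}.
\end{equation}

Suppose that $I$ has a zero in $\Re(z)>0$. Let $J$ be a large integer, $R=\theta+(2J+1)\pi$, and $\Omega=\{z:\Re(z)>0,\ |z|<R\}$. The function $s$ has $J+1$ double zeros in $\Omega$, so $E$ has at least $2J+3$ zeros there, counted with multiplicity.

We follow $\arg E$ along the quarter circle from $R$ to $iR$, starting from $\arg E(R)=0$. Write
\begin{equation*}
s(z)=-e^{-i(z-\theta)}\big(1-e^{i(z-\theta)}\big)^2 .
\end{equation*}
The argument of $e^{-i(z-\theta)}$ increases by $R$. The function $1-e^{i(z-\theta)}$ stays in the open right half-plane and goes from $2$ to $1+O(e^{-R})$. By \eqref{I-asym}, $I$ does not vanish on the arc and its argument changes by $-\pi+o(1)$ as $J\to\infty$. Hence $\arg E(iR)=2J\pi+\theta+o(1)$. We fix $J$ so large that
\begin{equation}\label{arg-top}
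|\arg E(iR)-2J\pi|<\pi/2 .
\end{equation}

To avoid zeros on the boundary we replace $E$ by $E_\eta(z)=E(z)+\eta z$, with $\eta>0$ small. This leaves \eqref{twice} unchanged, and for all but at most two values of $\eta$ the function $E_\eta$ has no zero on the imaginary axis. For small $\eta$ it has no zero on the arc, it is positive at $R$, and it satisfies \eqref{arg-top}. By Hurwitz's theorem it still has at least $2J+3$ zeros in $\Omega$.

Continue $\arg E_\eta$ down the segment from $iR$ to $0$. By \eqref{twice} it takes a value in $\frac\pi2+\pi\Z$ at most twice, so by \eqref{arg-top} it stays below $2J\pi+\frac{5\pi}2$. Its final value lies in $2\pi\Z$, and is therefore at most $(2J+2)\pi$. Since $E_\eta(\bar z)=\overline{E_\eta(z)}$, the lower half of $\partial\Omega$ contributes the same variation. By the argument principle $E_\eta$ has at most $2J+2$ zeros in $\Omega$, a contradiction.
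\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-zeta}}

\subsection{Preliminaries} Let $\nu$ be admissible. The measure $\nu^\tau$ with density $\rho(\lambda/\tau)$ and an atom of mass $-\tau\kappa$ at $\tau b$ is also admissible. We have $\QQ_\nu(x)=\QQ_{\nu^\tau}(\tau x)$ and $\MM_\nu(\tau,\theta;x)=\MM_{\nu^\tau}(1,\theta;\tau x)$, up to one and the same odd polynomial, and $\PP_{\nu^\tau}(1;\theta)=\tau\PP_\nu(\tau;\theta)$. So in proving Theorem \ref{thm-main} we take $\tau=1$. We write $\PP(x)=\int_0^\infty P_x(\lambda)\dnu$ for $x\in\R$.

\smallskip

Let $0<\theta<\pi$. For $\lambda>2|z|+1$, formulas \eqref{def-M} and \eqref{k-bound} give
\begin{equation*}
M_{\lambda,\theta}(z)-T_\lambda(z)\ll|z|^{2N+1}\lambda^{-2N-2}+e^{|z|-\lambda}.
\end{equation*}
For the remaining $\lambda$ this difference is $O(e^{|z|})$, by Lemma \ref{lem-rep}. By (H1) the integral \eqref{def-MM} converges locally uniformly and is $O\big((1+|z|)^{2N+1}e^{|z|}\big)$. It is thus an entire function of exponential type $1$. The shifts cancel in the error, and for real $x\neq 0$
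\begin{equation}\label{error}
\MM_\nu(1,\theta;x)-\QQ_\nu(x)=s(x)I(x),
\end{equation}
with $I$ given by \eqref{def-I}.

\smallskip

The function $\PP$ is odd and $2\pi$-periodic. It is smooth on $(0,\pi)$, where $\PP'(\theta)=\int A_\theta\dd\nu$. For $0<\theta<\pi$ we have $P_\theta>0$ and $\int_0^\infty P_\theta(\lambda)\dd\lambda=(\pi-\theta)/2$, while $P_\theta(\lambda)\ll_a\theta e^{-\lambda}$ for $\lambda\ge a>0$. Since $\rho(0^+)=0$, it follows that $\PP$ is bounded and $\PP(0^+)=0$.

By (H2), a positive, strictly decreasing, $\nu$-integrable function has a positive integral against $\nu$. We apply this to $P_{\pi/2}=\frac12\sech\lambda$ and $-A_{\pi/2}=\frac12\sech^2\lambda$, and get $\PP(\pi/2)>0>\PP'(\pi/2)$. By the mean value theorem there is $\theta_*\in(0,\pi/2)$ with
\begin{equation}\label{sign-change}
\PP'(\theta_*)>0>\PP'(\pi/2).
\end{equation}

\subsection{Proof of Theorem \ref{thm-main}} Since $\QQ_\nu$ is odd, part (ii) follows from part (i). We first find a zero $\theta$ of $\PP'$ for which \eqref{error} is nonnegative, and then identify it as the point of maximum.

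\subsubsection{Inequalities for $x>0$} Let $K_1\subset K_2\subset\cdots$ be nondegenerate compact intervals whose union is the interior of $\{\rho>0\}$, and put
\begin{equation*}
\rho_j(\lambda)=\min\{\rho(\lambda),\ j\operatorname{dist}(\lambda,\R\setminus K_j)\}.
\end{equation*}
These functions are log-concave and Lipschitz, and they increase to $\rho$ almost everywhere. If $\kappa=0$ let $\omega_j=0$. Otherwise let $\omega_j\ge0$ be a Lipschitz function supported in $[b,b+1/j]$, with integral $\kappa\int\rho_j/\int\rho$. By (H2) the measures $\mathrm d\nu_j=(\rho_j-\omega_j)\dd\lambda$ satisfy the first condition in \eqref{hyp}.

We have $\int A_\theta\dd\nu_j\to\PP'(\theta)$ uniformly on $[\theta_*,\pi/2]$. By \eqref{sign-change}, for large $j$ there is $\theta_j\in(\theta_*,\pi/2)$ with $\int A_{\theta_j}\dd\nu_j=0$. Along a subsequence $\theta_j$ converges to a point $\theta$, which we fix from now on. It satisfies
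\begin{equation}\label{critical}
\int_0^\infty A_\theta(\lambda)\dnu=0,
\end{equation}
and hence $0<\theta<\pi/2$. For $x>0$, Proposition \ref{prop-right} gives
\begin{equation*}
\int_0^\infty\frac{xA_{\theta_j}(\lambda)+\lambda B_{\theta_j}(\lambda)}{\lambda^2+x^2}\dd\nu_j(\lambda)>0 .
\end{equation*}
For fixed $x$ the integrands are $O(e^{-\lambda})$ uniformly in $j$, and they converge locally uniformly. In the limit we obtain $I(x)\ge0$.

\subsubsection{Inequalities for $x<0$}\label{sec-left} Write $x=-X$ with $X>0$. Let $\lambda_1$ be defined by $\cos\theta\cosh\lambda_1=1$, so that $A(\lambda)$ has the sign of $\lambda-\lambda_1$. Put
\begin{equation*}
\xi=\frac{\max\{X-2\tan\theta,\,0\}}{\lambda_1^2+X^2},\qquad\text{so that}\qquad0\le\xi\le\frac{1}{8\tan\theta}.
\end{equation*}
We claim that
\begin{equation}\label{pointwise}
\frac{\lambda B(\lambda)-XA(\lambda)}{\lambda^2+X^2}>-\xi A(\lambda)\qquad(\lambda>0).
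\end{equation}
For $\lambda<\lambda_1$ this holds because $B>0>A$ and $X/(\lambda^2+X^2)\ge\xi$. For $\lambda\ge\lambda_1$ we have $A\ge0$, and the claim follows from $\lambda B(\lambda)>2A(\lambda)\tan\theta$. The latter is a consequence of \eqref{def-AB} and $\lambda\sinh\lambda\ge2(\cosh\lambda-1)$.

If $\kappa=0$, we integrate \eqref{pointwise} against $\nu$ and use \eqref{critical} to get $I(-X)>0$. If $\kappa>0$, then $\nu$ satisfies \eqref{hyp}, and the measure $(b^2-\lambda^2)\dnu$ is nonnegative. Writing $b^2+X^2=(\lambda^2+X^2)+(b^2-\lambda^2)$, and using \eqref{critical}, \eqref{pointwise} and Lemma \ref{lem-mom}, we find
\begin{align*}
(b^2+X^2)\,I(-X)&=C+\int_0^\infty\frac{\lambda B(\lambda)-XA(\lambda)}{\lambda^2+X^2}\,(b^2-\lambda^2)\dnu\\
&\ge C+\xi\int_0^\infty\lambda^2A(\lambda)\dnu\ \ge\ \tfrac{7}{16}\,C>0 .
\end{align*}
Thus $I(x)>0$ for all $x<0$. By \eqref{error} and continuity at the origin, $\MM=\MM_\nu(1,\theta;\cdot)$ majorizes $\QQ_\nu$ on $\R$.

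\subsubsection{Integral evaluation} We integrate \eqref{per} against $\nu$. Dominated convergence and \eqref{critical} give, for $x\notin2\pi\Z$,
\begin{equation}\label{per-nu}
\sum_{j\in\Z}(\MM-\QQ_\nu)(x+2\pi j)=\PP(\theta)-\PP(x).
\end{equation}
The terms are nonnegative, and $\PP$ is odd and bounded. Integration over $(-\pi,\pi)$ yields
\begin{equation*}
\int_{-\infty}^\infty\{\MM(x)-\QQ_\nu(x)\}\dd x=2\pi\PP(\theta).
\end{equation*}
If $x\in(0,\pi)$ and $x\ne\theta$, the terms of \eqref{per-nu} with $j<0$ are strictly positive. Hence $\theta$ is the only point of maximum of $\PP$ in $(0,\pi)$.

\subsubsection{Optimality and uniqueness} By \eqref{error}, $\MM=\QQ_\nu$ on $\theta+2\pi\Z$. None of these points is the origin, so $\QQ_\nu$ is differentiable at each of them, and \S\ref{sec-opt} applies. \qed

\subsection{The example of Remark 1}\label{sec-counter} Let $\nu=(\sinh a)\,\delta_a+(\sinh1)\,\delta_1$, with $a>0$ small. For $0<\theta<\pi$ a direct calculation gives
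\begin{equation*}
2\PP(\theta)=\sech\left(\log\frac{\tan(\theta/2)}{\tanh(a/2)}\right)+\sech\left(\log\frac{\tan(\theta/2)}{\tanh(1/2)}\right).
\end{equation*}
As a function of $\log\tan(\theta/2)$ this is a sum of two equal and distant bumps. By symmetry it has two points of maximum $\theta\ne\theta'$, both in $(0,\pi/2)$. Identity \eqref{per-nu}, with symmetric summation, and the case $\kappa=0$ of \S\ref{sec-left} use only \eqref{critical} and $\nu\ge0$. At $x=\theta'$ the sum in \eqref{per-nu} is zero, while its terms with $j<0$ are positive. So $\MM_\nu(1,\theta;\cdot)$ is not a majorant.

\subsection{Proof of Theorem \ref{thm-zeta}} We follow the explicit formula method of Goldston and Gonek \cite{GG}, as carried out for odd $n$ in \cite{CChM}. Implied constants depend only on $n$ and $\alpha_0$, and $\gamma$ runs over the ordinates of the nontrivial zeros of $\zeta$. We use two known facts, both under RH. The first is \cite[Lemma 7]{CChM}: for $t\ge2$,
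\begin{equation}\label{rep-S}
S_{n,\alpha}(t)=\frac{(-1)^{n/2}}{\pi\,n!}\sum_\gamma f_{n,\alpha}(t-\gamma)+O(1).
\end{equation}
The second is the Guinand--Weil formula \cite[Lemma 8]{CChM}. Let $h$ be entire, real on $\R$, and $O((1+|z|)^{-2})$ in $|\Im(z)|\le1$. With $\widehat h(w)=\int h(x)e^{-2\pi ixw}\dd x$,
\begin{align}\label{GW}
\begin{split}
\sum_\gamma h(\gamma)&=h\big(\tfrac i2\big)+h\big(-\tfrac i2\big)+\frac1{2\pi}\int_{-\infty}^\infty h(x)\left\{\Re\,\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{ix}2\Big)-\log\pi\right\}\dd x\\
&\qquad-\frac1{2\pi}\sum_{m\ge2}\frac{\Lambda(m)}{\sqrt m}\left\{\widehat h\Big(\frac{\log m}{2\pi}\Big)+\widehat h\Big(-\frac{\log m}{2\pi}\Big)\right\}.
\end{split}
\end{align}

Put $\ell=\log t$ and $\tau=2\log\ell$, so that $r=e^{-\tau\beta}$. Let $\nu$ be the measure \eqref{nu-zeta}, and let $\theta$ and $\MM$ be given by Theorem \ref{thm-main}. Since $-\MM(-x)\le f_{n,\alpha}(x)\le\MM(x)$, by \eqref{rep-S} it suffices to prove that, for both signs,
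\begin{equation}\label{goal}
\sum_\gamma\MM\big(\pm(t-\gamma)\big)\le\frac{n!\,\ell}{\tau^{n+1}}\left\{G_n(r)+\frac{2\beta r}{\frac14-\beta^2}\right\}+O(Y),
\end{equation}
where $Y=\ell\,\tau^{-n-2}\Li_{n+1}(r)$. As $\ell r\ge\ell^{2-2\alpha_0}$, we have $1+\Li_{n+1}(r)\ll Y$.

Let $K(\lambda)=\sum_{j\ge1}je^{-j\lambda}$, so that $|k_\theta|\le K$. Since $\tau\beta\sum_{j\ge2}r^j\le r$,
\begin{equation}\label{higher}
\sum_{j\ge2}j\int_\beta^\infty\lambda\,(\lambda-\beta)^ne^{-j\tau\lambda}\dd\lambda\ll\frac1{\tau^{n+2}}\sum_{j\ge2}r^j\left(\frac{\tau\beta}{j^n}+\frac1{j^{n+1}}\right)\ll\frac Y\ell .
\end{equation}
In particular $V:=\int\lambda K(\tau\lambda)\dd|\nu|(\lambda)$ is $O(Y)$.

\subsubsection{The archimedean terms} Because $\theta$ is a point of maximum, we have $\int A(\tau\lambda)\dnu=0$. Also $\int\dd\nu=0$. We insert $z/(\lambda^2+z^2)=1/z-\lambda^2/(z(\lambda^2+z^2))$ in \eqref{def-M} and \eqref{def-MM}, and obtain
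\begin{equation*}
\MM(z)\ll\big(1+Ve^{\tau|\Im(z)|}\big)\,|z|^{-2}\qquad(|z|\ge2).
\end{equation*}
So \eqref{GW} applies to $h(z)=\MM(\pm(t-z))$, and the terms $h(\frac i2)$ and $h(-\frac i2)$ are $O(Y)$.

The function $f_{n,\alpha}$ is odd, integrable and $O(1)$. Corollary \ref{cor-f} and the series for $P_\theta$ give
\begin{equation}\label{mass}
\int_{-\infty}^\infty\MM(x)\dd x=\int_{-\infty}^\infty|\MM(x)-f_{n,\alpha}(x)|\dd x=\frac{2\pi\,n!}{\tau^{n+1}}\,G_n(r)+O(e^{-\tau}).
\end{equation}
Hence $\int_{-2}^2|\MM(x)|\dd x\ll1$, and $\int|\MM(x)|\log(2+|x|)\dd x\ll Y$. By Stirling's formula the expression in braces in the integral in \eqref{GW} is $\ell+O(\log(2+|t-x|))$. That term of \eqref{GW} therefore equals $n!\,\ell\,\tau^{-n-1}G_n(r)+O(Y)$.

\subsubsection{The sum over prime powers} By \eqref{rep} we have $\MM(x)=\Im\int_0^\tau\Phi(u)e^{iux}\dd u$, where
\begin{equation*}
\Phi(\tau-v)=2e^{-i\theta}\int_0^\infty\big\{A(\tau\lambda)(\cosh v\lambda-1)+iB(\tau\lambda)\sinh v\lambda\big\}\dnu .
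\end{equation*}
The term $-1$ may be inserted because $\int A(\tau\lambda)\dnu=0$. Thus $|\widehat h(\pm u/2\pi)|$ equals $\pi|\Phi(u)|$ for $0<u\le\tau$, and vanishes for $u>\tau$. Since $\cosh v\lambda-1\le\sinh v\lambda$, the last term of \eqref{GW} has modulus at most
\begin{equation}\label{primes}
\int_0^\infty K(\tau\lambda)\,\Pi(\lambda)\dd|\nu|(\lambda),\qquad\Pi(\lambda)=2\sum_{m\le e^\tau}\frac{\Lambda(m)}{\sqrt m}\sinh\big(\lambda(\tau-\log m)\big).
\end{equation}

Let $\lambda_0=\alpha_0/2$, so that $\frac14<\lambda_0<\frac12$ and $\lambda_0-\beta\ge(1-\alpha_0)/2$. For $\lambda\ge\lambda_0$,
\begin{equation*}
K(\tau\lambda)\,\Pi(\lambda)\ll\sum_{m\le e^\tau}\frac{\Lambda(m)}{m^{1/2+\lambda_0}}\ll\ell e^{-\tau\lambda_0}\ll Y .
\end{equation*}
This range, which includes the atom, contributes $O(Y)$ to \eqref{primes}. For $\lambda\le\lambda_0$ we use the estimate $\sum_{m\le x}\Lambda(m)m^{-1/2}=2\sqrt x+O(\log^32x)$, valid under RH for $x\geq 1$. It gives
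\begin{equation*}
\Pi(\lambda)=2\lambda\int_0^\tau\cosh(v\lambda)\sum_{m\le e^{\tau-v}}\frac{\Lambda(m)}{\sqrt m}\dd v\le\frac{2\lambda\ell}{\frac14-\lambda^2}+O\Big(\frac{\lambda\ell}{\tau}\Big).
\end{equation*}
In particular $\Pi(\lambda)\ll\lambda\ell$, so by \eqref{higher} the terms $j\ge2$ of $K$ contribute $O(Y)$. The term $j=1$ contributes at most
\begin{equation*}
\ell\int_\beta^\infty(\lambda-\beta)^ne^{-\tau\lambda}\left\{\frac{2\beta}{\frac14-\beta^2}+O\Big(\lambda-\beta+\frac1\tau\Big)\right\}\dd\lambda=\frac{n!\,\ell}{\tau^{n+1}}\,\frac{2\beta r}{\frac14-\beta^2}+O(Y).
\end{equation*}
Adding the archimedean terms we obtain \eqref{goal}, and Theorem \ref{thm-zeta} follows. \qed

\begin{thebibliography}{99}

\bibitem{BN}
A. G. Babenko and T. Z. Naum,
\newblock One-sided integral approximations of the generalized Poisson kernel by trigonometric polynomials,
\newblock Trudy Inst. Mat. i Mekh. UrO RAN 22 (2016), no. 4, 53--63.

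\bibitem{CCM}
E. Carneiro, V. Chandee and M. B. Milinovich,
\newblock Bounding $S(t)$ and $S_1(t)$ on the Riemann hypothesis,
\newblock Math. Ann. 356 (2013), 939--968.

\bibitem{CC}
E. Carneiro and A. Chirre,
\newblock Bounding $S_n(t)$ on the Riemann hypothesis,
\newblock Math. Proc. Cambridge Philos. Soc. 164 (2018), 259--283.

\bibitem{CChM}
E. Carneiro, A. Chirre and M. B. Milinovich,
\newblock Bandlimited approximations and estimates for the Riemann zeta-function,
\newblock Publ. Mat. 63 (2019), 601--661.

\bibitem{CDDIR}
E. Carneiro, P. Darbar, M. K. Das, T. Ismoilov and A. P. Ramos,
\newblock Littlewood's estimates for $L$-functions in the hyperelliptic ensemble,
\newblock arXiv:2509.21019.

\bibitem{CG}
E. Carneiro and F. Gon\c{c}alves,
\newblock Extremal problems in de Branges spaces: the case of truncated and odd functions,
\newblock Math. Z. 280 (2015), 17--45.

\bibitem{CL1}
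E. Carneiro and F. Littmann,
\newblock Bandlimited approximations to the truncated Gaussian and applications,
\newblock Constr. Approx. 38 (2013), 19--57.

\bibitem{CL2}
E. Carneiro and F. Littmann,
\newblock Entire approximations for a class of truncated and odd functions,
\newblock J. Fourier Anal. Appl. 19 (2013), 967--996.

\bibitem{CLV}
E. Carneiro, F. Littmann and J. D. Vaaler,
\newblock Gaussian subordination for the Beurling--Selberg extremal problem,
\newblock Trans. Amer. Math. Soc. 365 (2013), 3493--3534.

\bibitem{CV}
E. Carneiro and J. D. Vaaler,
\newblock Some extremal functions in Fourier analysis, II,
\newblock Trans. Amer. Math. Soc. 362 (2010), 5803--5843.

\bibitem{DL}
V. G. Doronin and A. A. Ligun,
\newblock Best-possible one-sided approximations in the classes $W^r_\alpha V$ $(r>-1)$ by trigonometric polynomials in the metric of $L_1$,
\newblock Math. Notes 22 (1977), 688--696.

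\bibitem{GG}
D. A. Goldston and S. M. Gonek,
\newblock A note on $S(t)$ and the zeros of the Riemann zeta-function,
\newblock Bull. London Math. Soc. 39 (2007), 482--486.

\bibitem{GV}
S. W. Graham and J. D. Vaaler,
\newblock A class of extremal functions for the Fourier transform,
\newblock Trans. Amer. Math. Soc. 265 (1981), 283--302.

\bibitem{Lw}
J. E. Littlewood,
\newblock On the zeros of the Riemann zeta-function,
\newblock Proc. Cambridge Philos. Soc. 22 (1924), 295--318.

\bibitem{Li}
F. Littmann,
\newblock Entire majorants via Euler--Maclaurin summation,
\newblock Trans. Amer. Math. Soc. 358 (2006), 2821--2836.

\bibitem{V}
J. D. Vaaler,
\newblock Some extremal functions in Fourier analysis,
\newblock Bull. Amer. Math. Soc. 12 (1985), 183--216.

\end{thebibliography}
\end{document}
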